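\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\h}{h_{\operatorname{slow}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prob}{Prob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the slow entropy criterion for isometric extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lott proved that an ergodic extension of actions of a countable amenable group is isometric exactly when its relative slow entropy vanishes for every rate function.
We give a short, self-contained proof.
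Averaging the distance between two points of a fiber produces an invariant metric, and the compact group is obtained as a group of isometries of a completed fiber.
No Furstenberg--Zimmer or Mackey theory is needed, and no generator theorem.
The only dynamical result we quote is the mean ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Slow entropy, due to Katok--Thouvenot \cite{KT} and Ferenczi \cite{Fer}, records how many small Hamming balls are needed to cover most orbit names of a given length.
Ferenczi showed that for an ergodic transformation these numbers stay bounded precisely when the spectrum is discrete.
Vershik \cite{Ver10} and Vershik--Zatitskiy--Petrov \cite{VZP} recast this criterion in terms of averaged metrics.
Versions for amenable groups appear in \cite{YZZ,LYZ}.

Lott \cite{Lott} defined slow entropy relative to a factor and proved the corresponding criterion for isometric extensions.
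His is the only proof of the relative statement that we know of.
In one direction it treats special partitions of group extensions, and then applies a monotonicity theorem and a relative generator theorem.
In the other it quotes the Furstenberg--Zimmer dichotomy and the identification of compact extensions with homogeneous skew products.
It then chooses a partition independent of the maximal isometric subextension and derives a contradiction from two density estimates on pairs of times.

The purpose of this note is to prove the same theorem directly, without any of these ingredients.

\subsection{Definitions and notation}

Throughout, $G$ is a countably infinite amenable group.
A \textbf{F\o lner sequence} consists of nonempty finite sets $F_n\subseteq G$ with $|gF_n\,\triangle\,F_n|/|F_n|\to0$ for each $g\in G$.
We fix measure-preserving actions $\X$ and $\Y$ of $G$ on standard probability spaces $(X,\mu)$ and $(Y,\nu)$, written $x\mapsto gx$ and $y\mapsto gy$, and a factor map $\pi:\X\to\Y$.
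The fiber $\pi^{-1}y$ is denoted by $X_y$, and $\mu=\int\mu_y\,d\nu(y)$ is the disintegration over $\pi$.

Partitions are finite and Borel, and $P(x)$ is the cell of $P$ containing $x$.
For a nonempty finite set $F\subseteq G$, put
\[
d_{P,F}(x,x') \ = \ \frac{1}{|F|}\,\#\{g\in F: P(gx)\neq P(gx')\}.
\]

\begin{definition}
Let $\cov(\mu_y,P,F,\epsilon)$ be the least number of Borel sets of $d_{P,F}$-diameter at most $\epsilon$ whose union has $\mu_y$-measure at least $1-\epsilon$.
The \textbf{relative covering number} $\cov(\mu,P,F,\epsilon\,|\,\pi)$ is the least $L$ such that $\cov(\mu_y,P,F,\epsilon)\leq L$ on a set of $y$ of measure at least $1-\epsilon$.
\end{definition}

\begin{definition}
A \textbf{rate function} is an increasing unbounded function $U:\N\to(0,\infty)$.
The \textbf{relative slow entropy} of $\pi$ is
\[
\h^{U,(F_n)}(\X\,|\,\pi) \ = \ \sup_{P}\ \sup_{\epsilon>0}\ \limsup_{n\to\infty}\frac{\cov(\mu,P,F_n,\epsilon\,|\,\pi)}{U(|F_n|)}.
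\]
\end{definition}

\begin{definition}
Let $H$ be a compact metrizable group and $K$ a closed subgroup, and let $m$ be the $H$-invariant probability measure on $H/K$.
A \textbf{cocycle} is a Borel map $\alpha:G\times Y\to H$ with $\alpha(g'g,y)=\alpha(g',gy)\alpha(g,y)$ almost everywhere.
It defines the \textbf{homogeneous skew product}
\[
g(y,p) \ = \ (gy,\alpha(g,y)p) \qquad\text{on } (Y\times H/K,\ \nu\times m).
\]
The extension $\pi$ is \textbf{isometric} if $\X$ is isomorphic to such a system by a map of the form $x\mapsto(\pi x,\phi(x))$.
\end{definition}

\subsection{Outline of results}

We prove the following result, which is \cite[Theorem 3.4]{Lott}.

\begin{theorem}[Lott]\label{thm:main}
If $\X$ is ergodic, the following are equivalent.
\begin{enumerate}
\item The extension $\pi$ is isometric.
\item For some F\o lner sequence $(F_n)$, we have $\h^{U,(F_n)}(\X\,|\,\pi)=0$ for all rate functions $U$.
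\item For every F\o lner sequence $(F_n)$, we have $\h^{U,(F_n)}(\X\,|\,\pi)=0$ for all rate functions $U$.
\end{enumerate}
\end{theorem}

Section \ref{sec:basic} fixes conventions and translates zero slow entropy into boundedness of the covering numbers.
Section \ref{sec:isometric} proves the two implications, each in a slightly stronger form than is required.
For an isometric extension the covering numbers are bounded over \emph{all} finite sets $F$ (Proposition \ref{prop:easy}).
Conversely, a finite \emph{lower} limit along one F\o lner sequence already forces $\pi$ to be isometric (Proposition \ref{prop:hard}).

Several ideas come from earlier work.
Proposition \ref{prop:easy} is the argument of \cite[Proposition 3.6]{Lott}, with compact sets chosen in the whole space instead of in the group; this change removes the need for generators.
Passing to the limit of averaged metrics, and asking whether its balls have positive measure, is the approach of \cite{Ver10,VZP} in the non-relative case.
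Describing a metric measure space through a random sequence of its points is the idea behind the Gromov--Vershik reconstruction theorem \cite{Gro,Ver04}.
That invariant compact fiber metrics lead to homogeneous skew products belongs to the classical theory of Mackey, Zimmer and Furstenberg \cite{Mac,Zim,Fur}.
We quote none of these results.
Our contribution is to combine the ideas fiberwise into a direct route from covering numbers to the skew product.

\section{Basic properties}\label{sec:basic}

\subsection{Standard facts}

We use textbook measure theory, for which see \cite[Sections 15 and 17]{Kec}: disintegration, inner regularity, Lusin's theorem, and the fact that a Borel injection between standard Borel spaces is an isomorphism onto a Borel set.
Any standard Borel space can be identified with a Borel subset of $[0,1]$.

We also use the mean ergodic theorem \cite[Chapter 4]{KL}.
It says that if $G$ preserves a probability measure $\lambda$ and $(F_n)$ is a F\o lner sequence, then for each $f\in L^2(\lambda)$ the averages $|F_n|^{-1}\sum_{g\in F_n}f\circ g$ converge in $L^2(\lambda)$ to $\mathbb{E}_\lambda(f\,|\,\mathcal I)$, where $\mathcal I$ is the $\sigma$-algebra of invariant sets.

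Since $G$ is countable, we may assume that the actions and $\pi$ are Borel, and that
\[
\pi(gx)=g\,\pi(x),\qquad \mu_y(X_y)=1,\qquad g_*\mu_y=\mu_{gy}
\]
for all $g$, $x$ and $y$.
To \textbf{discard} a Borel null set $N\subseteq X$ means to remove $GN$, and then to remove every $y$ with $\mu_y(GN)>0$ along with its fiber.
This preserves the identities above and the relative covering numbers.
A null subset of $Y$ is discarded by discarding its preimage.

The following selection lemma is well known.

\begin{lemma}\label{lem:selection}
Let $Z$ be a standard Borel space with a probability measure $\tau$, and let $q:Z\to Y$ be a Borel map with $q_*\tau=\nu$.
Then there is a Borel map $s:Y\to Z$ with $q(s(y))=y$ for almost every $y$.
\end{lemma}

\begin{proof}
Regard $Z$ and $Y$ as subsets of $[0,1]$.
By Lusin's theorem, almost all of $Z$ is covered by compact sets $C_1,C_2,\dots\subseteq Z$ on each of which $q$ is continuous.
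The compact sets $q(C_j)$ then cover almost all of $Y$.
On $q(C_j)$, the function $s_j(y)=\min(C_j\cap q^{-1}y)$ is Borel, because $\{s_j\leq t\}=q(C_j\cap[0,t])$ is compact.
Let $s(y)=s_j(y)$ for the first $j$ with $y\in q(C_j)$, and let $s$ be constant on the remaining null set.
\end{proof}

\subsection{Rate functions}

\begin{lemma}\label{lem:rates}
Let $(F_n)$ be a F\o lner sequence.
Then $\h^{U,(F_n)}(\X\,|\,\pi)=0$ for all rate functions $U$ if and only if $\sup_n\cov(\mu,P,F_n,\epsilon\,|\,\pi)<\infty$ for all $P$ and all $\epsilon>0$.
\end{lemma}

\begin{proof}
As $G$ is infinite, $|F_n|\to\infty$, which gives the ``if'' part.
If the supremum is infinite for some $P$ and $\epsilon$, choose $n_1<n_2<\cdots$ with $|F_{n_k}|$ strictly increasing and $\cov(\mu,P,F_{n_k},\epsilon\,|\,\pi)\geq k$.
Any rate function with $U(|F_{n_k}|)=k$ gives slow entropy at least $1$.
\end{proof}

\section{Isometric extensions}\label{sec:isometric}

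By Lemma \ref{lem:rates}, Proposition \ref{prop:easy} below gives the implication $(1)\Rightarrow(3)$ of Theorem \ref{thm:main}, and Proposition \ref{prop:hard} gives $(2)\Rightarrow(1)$.
The implication $(3)\Rightarrow(2)$ holds because $G$ has a F\o lner sequence.

\subsection{Isometric implies bounded}

\begin{proposition}\label{prop:easy}
Suppose that $\pi$ is isometric.
For every partition $P$ and every $\epsilon>0$, there is an $L$ such that $\cov(\mu,P,F,\epsilon\,|\,\pi)\leq L$ for all nonempty finite sets $F\subseteq G$.
\end{proposition}

\begin{proof}
We may take $\X$ to be a homogeneous skew product on $Y\times H/K$, with $Y\subseteq[0,1]$.
Give $H/K$ a compatible $H$-invariant metric.
Choose a compact subset of each cell of $P$ so that the union $C$ of these subsets satisfies $\mu(X\setminus C)\leq\epsilon^3/2$.
Disjoint compact sets are a positive distance apart.
So there is a $\delta>0$ such that two points $(y,p),(y,p')\in C$ with $\dist(p,p')\leq\delta$ always lie in the same cell of $P$.
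Cover $H/K$ by Borel sets $D_1,\dots,D_L$ of diameter at most $\delta$.

Given $F$, let $u(x)$ be the proportion of $g\in F$ with $gx\notin C$.
The action preserves distances within fibers, so
\[
d_{P,F}(x,x') \ \leq \ u(x)+u(x') \qquad\text{whenever } x,x'\in\{y\}\times D_i.
\]
Since $\int u\,d\mu\leq\epsilon^3/2$, Markov's inequality gives $\mu\{u>\epsilon/2\}\leq\epsilon^2$.
Hence $\mu_y\{u>\epsilon/2\}\leq\epsilon$ on a set of $y$ of measure at least $1-\epsilon$.
For such $y$, the sets $(\{y\}\times D_i)\cap\{u\leq\epsilon/2\}$ show that $\cov(\mu_y,P,F,\epsilon)\leq L$.
\end{proof}

\subsection{Bounded implies isometric}

\begin{proposition}\label{prop:hard}
Suppose that $\X$ is ergodic, and that for some F\o lner sequence $(F_n)$ we have
\[
\liminf_{n\to\infty}\ \cov(\mu,P,F_n,\epsilon\,|\,\pi) \ < \ \infty
\]
for all $P$ and all $\epsilon>0$.
Then $\pi$ is isometric.
\end{proposition}

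These hypotheses are in force for the rest of the paper.
Lemma \ref{lem:metric} equips the fibers with an invariant metric whose balls have positive measure.
Lemma \ref{lem:model} identifies all the fibers with dense subsets of a single compact space.
The action then moves fibers by isometries of that space, and these isometries form the cocycle.

\begin{lemma}\label{lem:metric}
After discarding a null set, there is a Borel function $d:X\times X\to[0,1]$, invariant under the diagonal action, which is a metric on every fiber and has the following property.
For each rational $r>0$, the balls
\[
B(x,r) \ = \ \{x'\in X_{\pi x}: d(x,x')<r\},\qquad x\in X,
\]
all have the same measure $\mu_{\pi x}(B(x,r))=c(r)>0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: averaging.}
Regard $X$ as a subset of $[0,1]$.
The measure $\lambda=\int\mu_y\times\mu_y\,d\nu(y)$ is invariant under the diagonal action on $X\times X$.
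Put
\[
\rho(x,x')=|x-x'|,\qquad \rho_n(x,x')=\frac1{|F_n|}\sum_{g\in F_n}\rho(gx,gx').
\]
By the mean ergodic theorem, $\rho_n\to\mathbb{E}_\lambda(\rho\,|\,\mathcal I)$ in $L^2(\lambda)$, and hence almost everywhere along some subsequence $(n_k)$.
The formula
\[
d(x,x') \ = \ \sup_{g\in G}\ \limsup_{k\to\infty}\ \rho_{n_k}(gx,gx')
\]
defines an invariant Borel pseudo-metric on all of $X$, and $d=\mathbb{E}_\lambda(\rho\,|\,\mathcal I)$ holds $\lambda$-almost everywhere.

\textbf{Step 2: balls have positive measure.}
Let $0<\epsilon<1$, and let $P$ be a partition of $X$ into sets of $\rho$-diameter at most $\epsilon$.
Then $\rho_n\leq d_{P,F_n}+\epsilon$.
By hypothesis, there is an $L$ with $\cov(\mu,P,F_n,\epsilon\,|\,\pi)\leq L$ for infinitely many $n$.
Fix such an $n$.
For $y$ in a set of measure at least $1-\epsilon$, there are disjoint sets $E_1,\dots,E_L$ of $\rho_n$-diameter at most $2\epsilon$ and total $\mu_y$-measure at least $1-\epsilon$.
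By Cauchy--Schwarz,
\[
(\mu_y\times\mu_y)\{\rho_n\leq2\epsilon\} \ \geq \ \sum_{i=1}^L\mu_y(E_i)^2 \ \geq \ \frac{(1-\epsilon)^2}{L}.
\]
Thus $\lambda\{\rho_n\leq2\epsilon\}\geq(1-\epsilon)^3/L$ for infinitely many $n$.
As $\rho_n\to d$ in measure, $\lambda\{d<3\epsilon\}>0$.
Therefore $c(r):=\lambda\{d<r\}$ is positive for every $r>0$.

The Borel function $x\mapsto\mu_{\pi x}(B(x,r))$ is invariant and has integral $c(r)$.
By ergodicity it equals $c(r)$ almost everywhere.
Discard the exceptional sets for all rational $r$.

\textbf{Step 3: $d$ separates points of a fiber.}
For rational $r>0$, consider the center of mass of $B(x,r)$ in $[0,1]$,
\[
b_r(x) \ = \ \frac1{c(r)}\int_{B(x,r)}x'\,d\mu_{\pi x}(x').
\]
Since the set $\{d<r\}$ is invariant and $d=\mathbb{E}_\lambda(\rho\,|\,\mathcal I)$,
\[
\int|x-b_r(x)|\,d\mu(x) \ \leq \ \frac1{c(r)}\int_{\{d<r\}}\rho\,d\lambda \ = \ \frac1{c(r)}\int_{\{d<r\}}d(x,x')\,d\lambda \ \leq \ r.
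\]
Summing over $r=2^{-k}$ shows that $b_{2^{-k}}(x)\to x$ almost everywhere.
Discard the points where this fails.
Two points of one fiber at $d$-distance zero have the same balls, hence the same centers of mass, and so they are equal.
\end{proof}

From now on each fiber carries the metric $d$.
It is totally bounded, since it contains at most $1/c(r)$ disjoint balls of radius $r$.

\begin{lemma}\label{lem:model}
After discarding a null set, there are a compact metric space $M$, a probability measure $m$ on $M$ with full support, and a Borel map $\phi:X\to M$ such that, for every $y$, the restriction of $\phi$ to $X_y$ preserves distances and sends $\mu_y$ to $m$.
\end{lemma}

\begin{proof}
\textbf{Step 1: random coordinates.}
Let $\Omega\subseteq Y\times X^{\N}$ consist of the pairs $(y,\omega)$ for which $\omega=(\omega_i)$ is a dense sequence in $X_y$.
Because balls have positive measure, a sequence in $X_y$ is dense if and only if $\int\inf_i d(x,\omega_i)\,d\mu_y(x)=0$, so $\Omega$ is Borel.
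For the same reason, and because $X_y$ is separable, $\mu_y^{\N}$-almost every sequence is dense.
So $\sigma=\int\delta_y\times\mu_y^{\N}\,d\nu(y)$ is a probability measure on $\Omega$.

Let $Q=[0,1]^{\N}$ with the product topology.
For $(y,\omega)\in\Omega$, the map
\[
\Phi_\omega:X_y\to Q,\qquad \Phi_\omega(x)=(d(x,\omega_i))_{i\in\N},
\]
preserves distances when $Q$ is given the supremum metric.
Define a Borel map $\theta:\Omega\to\prob(Q)$ by $\theta(y,\omega)=(\Phi_\omega)_*\mu_y$.

\textbf{Step 2: one measure for all fibers.}
Invariance of $d$ gives $\theta(gy,g\omega)=\theta(y,\omega)$.
So for each Borel set $A\subseteq\prob(Q)$, the function $y\mapsto\mu_y^{\N}\{\omega:\theta(y,\omega)\in A\}$ is invariant.
It is almost everywhere constant, since $\Y$ is ergodic.
This says that $\theta$ is independent of the coordinate $y$ under $\sigma$.

Now disintegrate $\sigma$ over $\theta$.
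For $\theta_*\sigma$-almost every $m$, the conditional measure $\sigma_m$ lives on $\theta^{-1}(m)$, and by independence it projects to $\nu$.
Fix one such $m$.
Lemma \ref{lem:selection}, applied to $(\theta^{-1}(m),\sigma_m)$, gives a Borel map $y\mapsto\omega(y)$ with $(y,\omega(y))\in\theta^{-1}(m)$ for almost every $y$.
Discard the other $y$, and set $\phi(x)=\Phi_{\omega(\pi x)}(x)$.
On each fiber, $\phi$ preserves distances and sends $\mu_y$ to $m$.

\textbf{Step 3: compactness.}
Let $M_y$ be the closure of $\phi(X_y)$ in the supremum metric.
It is complete and totally bounded, hence compact.
It is therefore also compact in the coarser product topology, and the two topologies agree on it.
Moreover $m(M_y)=1$.
Each nonempty open subset of $M_y$ contains the image of a ball of $X_y$, and so has positive measure.
Thus $M_y$ is the support of $m$ in $Q$, whatever $y$ is.
Take $M$ to be this set, with the supremum metric.
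\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Let $M$, $m$ and $\phi$ be as in Lemma \ref{lem:model}.
Let $H$ be the group of isometries of $M$ that preserve $m$, with the uniform metric.
It is compact by the Arzel\`a--Ascoli theorem.

Each set $\phi(X_y)$ is dense in $M$, since $m$ has full support.
For $g\in G$ and $y\in Y$, the rule $\phi(x)\mapsto\phi(gx)$ is an isometry from $\phi(X_y)$ onto $\phi(X_{gy})$.
So there is a unique isometry $\alpha(g,y)$ of $M$ with
\begin{equation}\label{eq:equivariance}
\phi(gx) \ = \ \alpha(g,y)\,\phi(x)\qquad\text{for all }x\in X_y.
\end{equation}
It preserves $m$ because $g_*\mu_y=\mu_{gy}$, and uniqueness gives the cocycle identity.
For fixed $h\in H$, the distance from $\alpha(g,y)$ to $h$ is the $L^\infty(\mu_y)$-norm of $x\mapsto\dist(\phi(gx),h\phi(x))$, which is a Borel function of $y$.
As $H$ is separable, $\alpha$ is Borel.

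Fix $p\in M$.
By \eqref{eq:equivariance}, the function $x\mapsto\dist(\phi(x),Hp)$ is invariant, so it is almost everywhere constant.
Hence the continuous function $\dist(\,\cdot\,,Hp)$ is constant $m$-almost everywhere, and therefore on all of $M$.
It vanishes at $p$ and $Hp$ is closed, so $Hp=M$.
We may thus identify $M$ with $H/K$, where $K$ is the stabilizer of $p$, and $m$ is then the invariant measure on $H/K$.

Finally, the Borel map $x\mapsto(\pi x,\phi(x))$ sends $\mu$ to $\nu\times m$, and it is injective because $d$ is a metric on each fiber.
By \eqref{eq:equivariance}, it is an isomorphism from $\X$ to the homogeneous skew product defined by $\alpha$.
This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
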